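\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath,esint}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\Om{\Omega}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\capa}{cap}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Sharp uniform estimates for the Laplace equation in domains with holes of arbitrary size and position}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Dirichlet problem $-\Delta u=\dive f$ in a domain of $\R^d$, $d\ge3$, from which $N$ similar copies of a model hole are removed. The holes have arbitrary sizes and positions and may overlap. The domain and the model hole are Lipschitz if $d=3$ and $C^1$ if $d\ge4$. For $d'<p<d$ we prove
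$\|\nabla u\|_{L^p}\le CN^{\frac{|p-2|}{p(d-2)}}\|f\|_{L^p}$, and the power of $N$ is optimal. For the other exponents, including $p=d$ and $p=d'$, we find the order of the worst constant for $N$ holes of size at least $\e$ when $N\e^{d-2}\le1$. For holes that are small compared with their mutual distances, we show that a uniform $W^{1,p}$ estimate, $p>2$, holds if and only if $p<d$ and the $p$-capacity is quasi-additive on the holes.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $d\ge3$. Fix a bounded Lipschitz domain $D\subset\R^d$ and a model hole $T\subset B(0,1)$ which is the closure of a Lipschitz domain. The subject of this paper is the problem
\begin{equation}\label{P}
\begin{aligned}
-\Delta u&=\dive f&&\text{in }\Om:=D\setminus(T_1\cup\dots\cup T_N),\\
u&=0&&\text{on }\partial\Om .
\end{aligned}
\end{equation}
The holes are $T_j:=x_j+r_jO_jT$, where $x_j\in\R^d$, $0<r_j\le1$ and $O_j$ is an orthogonal matrix. We put $B_j:=B(x_j,r_j)$. The holes may touch, overlap or cross $\partial D$. Thus $\Om$, which we take to be nonempty, need not be Lipschitz or connected.

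Write $p'=p/(p-1)$. For the unit ball with the single hole $\e T$, Lu \cite{Lu} proved that $\|\nabla u\|_{L^p}\le C\|f\|_{L^p}$ uniformly in $\e$ when $d'<p<d$, with $T$ of class $C^1$ if $d\ge4$. We first extend this to every configuration of holes.

\begin{theorem}\label{thm1}
Suppose that $d=3$, or that $D$ and $T$ have $C^1$ boundaries. Let $d'<p<d$. For every $f\in L^p(\Om;\R^d)$, problem \eqref{P} has a unique solution $u\in W^{1,p}_0(\Om)$, and
\begin{equation}\label{est1}
\|\nabla u\|_{L^p(\Om)}\le C\,N^{\frac{|p-2|}{p(d-2)}}\,\|f\|_{L^p(\Om)} .
\end{equation}
At the endpoint, for $f$ in the Lorentz space $L^{d,1}$,
\begin{equation}\label{est1b}
\|\nabla u\|_{L^d(\Om)}\le C\,N^{\frac1d}\,\|f\|_{L^{d,1}(\Om)} .
\end{equation}
The constants depend only on $d,p,D,T$.
\end{theorem}

To discuss optimality, let $P_\Om$ be the orthogonal projection of $L^2(\R^d;\R^d)$ onto $\nabla H^1_0(\Om)$. The energy solution of \eqref{P} satisfies $\nabla u=-P_\Om f$, so the best constant in the $W^{1,p}$ estimate is
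\[
A_p(\Om):=\|P_\Om\|_{L^p\to L^p}.
\]
Since $A_2(\Om)=1$ and $A_p(\Om)=A_{p'}(\Om)\ge1$, it is enough to consider $p>2$.

\begin{remark}\label{rem:JK}
By Jerison and Kenig \cite[Theorems 0.5 and 1.1]{JK}, there is $p_1>3$ such that $-\Delta:W^{1,p}_0(U)\to W^{-1,p}(U)$ is an isomorphism for $p_1'<p<p_1$, both for $U=D$ and for $U=B(0,2)\setminus T$. If $D$ and $T$ are $C^1$, we may and do take $p_1=\infty$. The hypothesis of Theorem \ref{thm1} is used only through the inequality $p_1>d$. Proposition \ref{prop:key} below shows that \eqref{P} is well posed for $p_1'<p<p_1$, whatever the configuration.
\end{remark}

The second theorem shows that \eqref{est1} is optimal, and gives the growth of the constant outside the uniform range. Let $\mathcal A_p(N,\e)$ be the supremum of $A_p(\Om)$ over all configurations of at most $N$ holes with $r_j\ge\e$.

\begin{theorem}\label{thm2}
Let $D$ and $T$ be as in Theorem \ref{thm1}, and let $N\e^{d-2}\le1$. Then
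\begin{equation}\label{est2}
\mathcal A_p(N,\e)\simeq
\begin{cases}
N^{\frac{p-2}{p(d-2)}}, & 2<p<d,\\[1mm]
N^{\frac1d}\Big(1+\log\dfrac1{N\e^{d-2}}\Big)^{1-\frac1d}, & p=d,\\[3mm]
N^{\frac1p}\,\e^{\frac dp-1}, & d<p<p_1,
\end{cases}
\end{equation}
with constants depending only on $d,p,D,T$.
\end{theorem}

These two theorems concern the worst configuration. The third concerns each individual configuration of small holes. For $0<\eta\le1/4$, call the holes \emph{$\eta$-separated} if the balls $B_j^*:=B(x_j,r_j/\eta)$ are pairwise disjoint and contained in $D$. The sizes $r_j$ are not required to be comparable. For compact $E\subset D$ let
\[
\capa_p(E,D):=\inf\Big\{\int|\nabla\psi|^p:\ \psi\in C_c^\infty(D),\ \psi\ge1\text{ on }E\Big\},
\]
and define
\begin{equation}\label{Gamma}
\Gamma_p:=\max_{\emptyset\ne J\subset\{1,\dots,N\}}\
\frac{\sum_{j\in J}r_j^{d-p}}{\capa_p\big(\bigcup_{j\in J}\overline{B_j},D\big)} .
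\end{equation}

\begin{theorem}\label{thm3}
Let $d\ge3$, let $D$ and $T$ be Lipschitz, and let $2<p<p_1$. If the holes are $\eta$-separated, then
\begin{equation}\label{est3}
c\,\min\Big\{\Gamma_p^{1/p},\ \eta^{-d(\frac12-\frac1p)}\Big\}\le A_p(\Om)\le C\,\Gamma_p^{1/p}.
\end{equation}
If in addition
\begin{equation}\label{weak}
\max_i\sum_{j\ne i}\Big(\frac{r_j}{|x_i-x_j|}\Big)^{d-2}\le4^{1-d},
\end{equation}
then $A_p(\Om)\simeq\Gamma_p^{1/p}$. All constants depend only on $d,p,D,T$.
\end{theorem}

This gives a necessary and sufficient condition for uniform estimates.

\begin{corollary}\label{cor}
Let $2<p<p_1$, and let $\Om_k$ be a sequence of domains of the form \eqref{P} with $\eta_k$-separated holes, where $\eta_k\to0$. Then $\sup_kA_p(\Om_k)<\infty$ if and only if $p<d$ and there is a constant $K$ such that
\[
\sum_{j\in J}\capa_p(\overline{B_j},D)\le K\,\capa_p\Big(\bigcup_{j\in J}\overline{B_j},D\Big)
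\]
for every $k$ and every subfamily $J$ of the holes of $\Om_k$.
\end{corollary}

\subsection{Motivation and earlier results}

Estimates that do not degenerate with the holes are a basic tool of homogenization in perforated domains; see Cioranescu and Murat \cite{CM} and Allaire \cite{All}. Besides the result quoted above, Lu \cite{Lu} showed that the estimate for one hole is not uniform when $p>d$ or $p<d'$, and left the two endpoints open. The Stokes system is treated in \cite{Lu2}. The same range $d'<p<d$ occurs in exterior domains; see Jiang and Lin \cite{JL}.

Domains with many holes were studied by Masmoudi \cite{Mas}, Shen \cite{Sh}, Shen and Wallace \cite{SW}, and Righi and Shen \cite{RS}. The last two papers are the closest to this one. They consider $C^1$ holes of a common size $a\eta$, one in each cell of a grid of mesh $a$, placed periodically in \cite{SW} and not necessarily so in \cite{RS}. Their estimates in one cell contain the rates $|\log\e|^{1-1/d}$ and $\e^{d/p-1}$, which are the upper bounds in \eqref{est2} for a single interior $C^1$ hole. For bounded $C^1$ domains, \cite{RS} gives bounds for $A_p$ in terms of $a$ and $\eta$, and proves them sharp except possibly for $p=d,d'$. For holes of critical size, the lower bound of \cite{RS} already exhibits the power of $N$ in \eqref{est1}. Theorem \ref{thm1} says that no configuration is worse.

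In the present results there is no grid and no common size, and in Theorems \ref{thm1} and \ref{thm2} there is no separation. Two further comparisons with \cite{RS} are useful.
\begin{itemize}
\item If $a\eta^{1-d/2}\le1$, then $A_p\le C\eta^{-d(1/2-1/p)}$ by \cite[Theorem 1.1]{RS}. On the other hand $\Gamma_p\to\infty$ as $a\to0$ with $\eta$ fixed, as one sees by taking for $J$ the holes in a fixed ball. So the second entry of the minimum in \eqref{est3} is necessary and has the optimal order.
\item Taking a single hole in \eqref{Gamma}, we obtain $A_d\ge c|\log\eta|^{1-1/d}$ from \eqref{est3}. This is the term by which the upper and lower bounds of \cite{RS} differ at $p=d$.
\end{itemize}

\subsection{Method}

The upper bounds rest on the following observation. If $|u|\le w$ and $w$ vanishes on $\partial\Om$, then $u$ solves a double obstacle problem in $\R^d$ with obstacles $\pm w$, in which the boundary of $\Om$ no longer appears. Majorants $w$ can be constructed for one hole at a time and then combined by taking a minimum.

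Gradient estimates for obstacle problems are well known; see \cite{BDM,BCW} and, for two obstacles, \cite{BLZ}. We prove the versions we need by the real-variable method of Caffarelli and Peral \cite{CP} and Shen \cite{Sh05}, in the level set form of Acerbi and Mingione \cite{AM}. Theorem \ref{thm3} also uses Maz'ya's truncation argument \cite{Maz}, correctors of the type introduced in \cite{CM,All}, and the Fefferman--Phong inequality \cite{Fef,CF}.

\medskip

Section 2 reduces the problem to the construction of majorants. Theorems \ref{thm1}, \ref{thm3} and \ref{thm2} are proved, in this order, in Sections 3, 4 and 5. Section 6 lists what remains open.

Unless stated otherwise, $c$ and $C$ are positive constants depending only on $d,D,T$ and the exponents, and $X\simeq Y$ means $cY\le X\le CY$. Functions in $W_0^{1,p}$ and source terms are extended by zero, and $\|\cdot\|_p$ is the norm of $L^p(\R^d)$. The ball $sB$ is concentric with $B$ and has $s$ times its radius. A \emph{cut-off function} in a ball $B$ of radius $R$ is a function $\zeta\in C_c^\infty(B)$ with $0\le\zeta\le1$ and $R|\nabla\zeta|+R^2|\nabla^2\zeta|\le C$.

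\section{Reformulation}

The aim of this section is the following statement, which holds without any regularity of the boundary.

\begin{proposition}\label{prop:maj}
Let $\Om\subset\R^d$ be any bounded open set, let $2<p<\infty$ and $f\in L^p(\Om;\R^d)$, and let $u\in H^1_0(\Om)$ solve $-\Delta u=\dive f$ in $\Om$. If $|u|\le w$ for some $w\in W^{1,p}_0(\Om)$, then $u\in W_0^{1,p}(\Om)$ and
\[
\|\nabla u\|_p\le C(d,p)\big(\|f\|_p+\|\nabla w\|_p\big).
\]
\end{proposition}

We use two standard facts, valid for all open sets and $1<p<\infty$. Both follow by approximation with compactly supported functions, since $\min$ and $\max$ are continuous operations in $W^{1,p}$.
\begin{itemize}
\item[(L1)] If $\phi\in W^{1,p}(U)$, $w\in W_0^{1,p}(U)$ and $|\phi|\le|w|$, then $\phi\in W_0^{1,p}(U)$.
\item[(L2)] If $0\le w_i\in W_0^{1,p}(U_i)$ for $i=1,2$, then $\min\{w_1,w_2\}\in W_0^{1,p}(U_1\cap U_2)$.
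\end{itemize}
We also need a real-variable lemma of the kind found in \cite{CP,Sh05,AM}. Its short proof is included.

\begin{lemma}\label{lem:real}
Let $2<p<q<\infty$, $F\in L^2(\R^d;\R^d)$ and $0\le g\in L^2\cap L^p(\R^d)$. Suppose that for every ball $B$ there is a vector field $F_B$ on $B$ with
\[
\int_B|F-F_B|^2\le\int_Bg^2,\qquad
\Big(\fint_{\frac12B}|F_B|^q\Big)^{1/q}\le K\Big(\fint_B|F|^2\Big)^{1/2}.
\]
Then $\|F\|_p\le C(d,p,q,K)\|g\|_p$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:real}]
Let $a>1$, $\kappa:=a^{1-q/2}$ and $H:=|F|^2+\kappa^{-2}g^2$. Fix $\lambda>0$. Almost every point of $\{|F|>\lambda\}$ is the center of a largest ball on which $H$ has mean $\lambda^2$, and the radii of these balls are bounded. By Vitali's lemma we can select disjoint such balls $Q_i$ so that the $5Q_i$ cover $\{|F|>\lambda\}$ up to a null set. The mean of $H$ on $10Q_i$ is at most $\lambda^2$.

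Put $F_i:=F_{10Q_i}$. On $5Q_i\cap\{|F|>a\lambda\}$ we have
\[
|F|^2\le4|F-F_i|^2+(a\lambda)^{2-q}|2F_i|^q ,
\]
so the integral of $|F|^2$ over this set is at most $C\kappa^2\lambda^2|Q_i|$. Moreover, the identity $\int_{Q_i}H=\lambda^2|Q_i|$ gives
\[
\tfrac12\lambda^2|Q_i|\le\int_{Q_i\cap\{|F|>\lambda/2\}}|F|^2+\kappa^{-2}\int_{Q_i\cap\{g>\kappa\lambda/2\}}g^2 .
\]
Summing over $i$, we find, with $C$ independent of $a$,
\[
\int_{\{|F|>a\lambda\}}|F|^2\le Ca^{2-q}\int_{\{|F|>\lambda/2\}}|F|^2+C\int_{\{g>\kappa\lambda/2\}}g^2 .
\]
Multiply by $\lambda^{p-3}$ and integrate over $0<\lambda<L/a$. The finite quantity $I_L:=\int|F|^2\min\{|F|,L\}^{p-2}$ then satisfies
\[
a^{2-p}I_L\le Ca^{2-q}I_L+C\kappa^{2-p}\|g\|_p^p .
\]
Since $q>p$, the first term on the right is absorbed when $a$ is large. Now let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:maj}]
Let $B\subset\R^d$ be any ball. Let $v$ be harmonic in the whole of $B$, with $v-u\in H_0^1(B)$. Put
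\[
z_1:=(v-w)_+,\qquad z_2:=(-v-w)_+ .
\]
Then $0\le z_i\le|v-u|$, so $z_i\in H_0^1(B)$ by (L1). As $v$ is harmonic, $\int_B|\nabla z_i|^2=-\int_B\nabla w\cdot\nabla z_i$. Hence
\begin{equation}\label{zi}
\|\nabla z_i\|_{L^2(B)}\le\|\nabla w\|_{L^2(B)},\qquad i=1,2 .
\end{equation}
The function $v-z_1+z_2$ is the truncation of $v$ between $-w$ and $w$. Therefore $\phi:=u-v+z_1-z_2\in H_0^1(B)$ satisfies $|\phi|\le2w$, and by (L1) it also belongs to $H_0^1(\Om)$. We may test the equations of both $u$ and $v$ with $\phi$, which gives
\[
\int_B\nabla(u-v)\cdot\nabla\phi=-\int_Bf\cdot\nabla\phi .
\]
Since $u-v=\phi-z_1+z_2$, \eqref{zi} yields $\|\nabla\phi\|_{L^2(B)}\le\|f\|_{L^2(B)}+2\|\nabla w\|_{L^2(B)}$, and then
\[
\|\nabla(u-v)\|_{L^2(B)}\le\|f\|_{L^2(B)}+4\|\nabla w\|_{L^2(B)} .
\]
Also $\sup_{\frac12B}|\nabla v|^2\le C\fint_B|\nabla v|^2\le C\fint_B|\nabla u|^2$. Lemma \ref{lem:real} applies with $F=\nabla u$, $F_B=\nabla v$ and $g=5(|f|+|\nabla w|)$, and gives the estimate. Finally $u\in W_0^{1,p}(\Om)$ by (L1).
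\end{proof}

\section{Proof of Theorem \ref{thm1}}

We first construct a majorant that vanishes on one Lipschitz boundary. We then do this for $\partial D$ and for each hole, and take the minimum. The resulting bound has the right order in $N$ at $p=d$, and interpolation with $p=2$ finishes the proof.

\subsection{Localization}

Let $U$ be a bounded open set, $B$ a ball of radius $R$, and $\zeta$ a cut-off function in $B$. If $z\in H_0^1(U)$ satisfies $-\Delta z=\dive f$ in $U\cap B$, then $\zeta z\in H^1_0(U\cap B)$ and
\[
-\Delta(\zeta z)=\dive(\zeta f-2z\nabla\zeta)+h\quad\text{in }U,\qquad h:=z\Delta\zeta-f\cdot\nabla\zeta .
\]
Let $2\le q<\infty$. Since $h$ is supported in $B$ and $q'<d$, the H\"older and Sobolev inequalities give $|\int h\phi|\le CR\|h\|_q\|\nabla\phi\|_{q'}$ for $\phi\in C_c^\infty(\R^d)$. By the Hahn--Banach theorem, $h$ is the divergence of a field with $L^q$ norm at most $CR\|h\|_q$. Thus
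\begin{equation}\label{loc}
-\Delta(\zeta z)=\dive\tilde f\ \text{ in }U,\qquad
\|\tilde f\|_q\le C\big(\|f\|_{L^q(B)}+R^{-1}\|z\|_{L^q(B)}\big).
\end{equation}

\subsection{Majorants in a Lipschitz set}

\begin{lemma}\label{lem:one}
Let $2<p<p_1$. Let $U$ be either $D$ or the image of $B(0,2)\setminus T$ under a similarity. Let $G$ be any open subset of $U$, let $f\in L^p(U;\R^d)$, and let $u\in H_0^1(G)$ solve $-\Delta u=\dive f$ in $G$. Then there is $W\in W_0^{1,p}(U)$ with
\[
|u|\le W,\qquad\|\nabla W\|_p\le C\|f\|_p ,
\]
where $C$ does not depend on $G$ or on the similarity.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:one}]
The statement is invariant under similarities, so we may take $U=D$ or $U=B(0,2)\setminus T$. Fix $q\in(p,p_1)$. Then $A_q(U)<\infty$ by Remark \ref{rem:JK}. Let $w$ minimize $\int(\frac12|\nabla w|^2+f\cdot\nabla w)$ among the nonnegative functions in $H_0^1(U)$, so that
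\begin{equation}\label{VI}
\int(\nabla w+f)\cdot\nabla(\psi-w)\ge0\qquad\text{whenever }0\le\psi\in H_0^1(U).
\end{equation}
The function $\phi:=(u-w)_+$ is at most $|u|$, so it lies in $H_0^1(G)$. Take $\psi=w+\phi$ in \eqref{VI} and subtract the identity $\int(\nabla u+f)\cdot\nabla\phi=0$. This gives $\int|\nabla\phi|^2\le0$, that is, $u\le w$.

To estimate $\nabla w$, let $B$ be a ball of radius $R$. Let $v$ be harmonic in $U\cap B$ with $v-w\in H_0^1(U\cap B)$. Then $v\in H^1_0(U)$, and $v\ge0$ by the maximum principle. Take $\psi=v$ in \eqref{VI}. Since $\int\nabla v\cdot\nabla(w-v)=0$, we obtain
\begin{equation}\label{comp}
\|\nabla(w-v)\|_{L^2(B)}\le\|f\|_{L^2(B)},\qquad\|\nabla v\|_{L^2(B)}\le\|\nabla w\|_{L^2(B)} .
\end{equation}
We claim that
\begin{equation}\label{RH}
\Big(\fint_{\frac12B}|\nabla v|^q\Big)^{1/q}\le C\Big(\fint_B|\nabla v|^2\Big)^{1/2}.
\end{equation}
If $\frac34B\subset U$, this is the interior estimate for harmonic functions. Otherwise $|B\setminus U|\ge c|B|$, because $U$ is bounded and Lipschitz. The function $v$ is subharmonic in $B$ and vanishes on $B\setminus U$. The mean value and Poincar\'e inequalities therefore give
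\[
\sup_{\frac34B}v\le C\Big(\fint_Bv^2\Big)^{1/2}\le CR\Big(\fint_B|\nabla v|^2\Big)^{1/2}.
\]
Apply \eqref{loc} to $v$ with a cut-off function in $\frac34B$ that equals $1$ on $\frac12B$. We get $\|\nabla v\|_{L^q(\frac12B)}\le CA_q(U)R^{d/q-1}\sup_{\frac34B}v$, and \eqref{RH} follows.

By \eqref{comp}, \eqref{RH} and Lemma \ref{lem:real}, $\|\nabla w\|_p\le C\|f\|_p$. Since $w$ vanishes outside the Lipschitz set $U$, it lies in $W_0^{1,p}(U)$. The same construction for $-f$ gives a nonnegative function $\tilde w\ge-u$, and we take $W:=w+\tilde w$.
\end{proof}

\subsection{Combining the holes}

From now on $\Om$ is the set in \eqref{P}, and $\zeta_j$ is a cut-off function in $2B_j$ that equals $1$ on $B_j$.

\begin{proposition}\label{prop:key}
Let $2<p<p_1$ and $f\in L^p(\Om;\R^d)$. The energy solution $u$ of \eqref{P} belongs to $W_0^{1,p}(\Om)$. There is $W\in W_0^{1,p}(D)$ with $0\le W\le\|u\|_\infty$ and $\|\nabla W\|_p\le C\|f\|_p$ such that
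\begin{equation}\label{key}
\|\nabla u\|_p^p\le C\|f\|_p^p+C\sum_{j=1}^N\int_{2B_j}\big(|f|^p+|\nabla W|^p+r_j^{-p}W^p\big).
\end{equation}
Moreover, \eqref{P} is uniquely solvable in $W_0^{1,s}(\Om)$ for all $f\in L^s$ and $p_1'<s<p_1$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $W\ge|u|$ be given by Lemma \ref{lem:one} with $U=D$ and $G=\Om$. If $u$ is bounded, replace $W$ by $\min\{W,\|u\|_\infty\}$.

For each $j$, use \eqref{loc} and apply Lemma \ref{lem:one} to $\zeta_ju$, with $U=2B_j\setminus T_j$ and $G=\Om\cap2B_j$. This gives $z_j\in W_0^{1,p}(2B_j\setminus T_j)$ with
\[
\zeta_j|u|\le z_j,\qquad\|\nabla z_j\|_p^p\le C\int_{2B_j}\big(|f|^p+r_j^{-p}W^p\big).
\]
The function $w_j:=z_j+(1-\zeta_j)W$ lies in $W_0^{1,p}(\R^d\setminus T_j)$, majorizes $|u|$, and equals $W$ outside $2B_j$. By (L2),
\[
|u|\le w:=\min\{W,w_1,\dots,w_N\}\in W_0^{1,p}(\Om).
\]
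Almost everywhere $\nabla w$ coincides with one of $\nabla W,\nabla w_1,\dots,\nabla w_N$. Hence
\[
|\nabla w|^p\le|\nabla W|^p+\sum_j1_{2B_j}|\nabla w_j|^p .
\]
Proposition \ref{prop:maj} now gives $u\in W_0^{1,p}(\Om)$ and \eqref{key}.

In particular $-\Delta:W_0^{1,p}(\Om)\to W^{-1,p}(\Om)$ is onto. It is injective because $W_0^{1,p}(\Om)\subset H_0^1(\Om)$. So it is an isomorphism, and so is its adjoint, which is $-\Delta$ on $W_0^{1,p'}(\Om)$.
\end{proof}

In particular, for $2<p<p_1$,
\begin{equation}\label{key2}
\|\nabla u\|_p^p\le CN\|f\|_p^p+C\|u\|_\infty^p\sum_{j=1}^Nr_j^{d-p}.
\end{equation}

\subsection{End of the proof}

We need Stampacchia's classical bound for $\|u\|_\infty$, in a form that keeps track of the support of $f$. We normalize the Lorentz norm as $\|f\|_{L^{d,1}}:=\int_0^\infty|\{|f|>s\}|^{1/d}\,ds$.

\begin{lemma}\label{lem:sup}
Let $u$ be the energy solution of \eqref{P}. If $d<q\le\infty$ and $f$ vanishes outside a set $E$, then
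\begin{equation}\label{sup}
\|u\|_\infty\le C(d,q)\,|E|^{\frac1d-\frac1q}\|f\|_q .
\end{equation}
For general $f\in L^{d,1}$ we have $\|u\|_\infty\le C(d)\|f\|_{L^{d,1}}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:sup}]
For $k\ge0$ let $\varphi(k):=|E\cap\{u>k\}|$. Testing the equation with $(u-k)_+$ gives
\begin{equation}\label{DG}
\|\nabla(u-k)_+\|_2\le\|f\|_q\,\varphi(k)^{\frac12-\frac1q}.
\end{equation}
By the Sobolev inequality, $(l-k)\varphi(l)^{\frac12-\frac1d}\le C\|f\|_q\varphi(k)^{\frac12-\frac1q}$ for $l>k$. Since $q>d$, Stampacchia's iteration lemma \cite[Chapter II, Lemma B.1]{KS} shows that $\varphi(k_0)=0$ for $k_0=C\|f\|_q|E|^{1/d-1/q}$. Then $u\le k_0$ by \eqref{DG}. The same applies to $-u$, which proves \eqref{sup}.

For general $f$, put $E_k:=\{2^k<|f|\le2^{k+1}\}$ and apply \eqref{sup} with $q=\infty$ to each $f1_{E_k}$. This gives $\|u\|_\infty\le C\sum_{k\in\Z}2^k|E_k|^{1/d}\le C\|f\|_{L^{d,1}}$.
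\end{proof}

Under the hypothesis of Theorem \ref{thm1} we have $p_1>d$, so we may take $p=d$ in \eqref{key2}. Together with Lemma \ref{lem:sup} and $\|f\|_d\le C\|f\|_{L^{d,1}}$, this proves \eqref{est1b}.

Let $2<p<d$ and $\frac1p=\frac{1-\theta}2+\frac\theta d$. On $\R^d$ we have
\[
(L^2,L^{d,1})_{\theta,p}=(L^2,L^d)_{\theta,p}=L^p
\]
with equivalent norms \cite[Theorem 5.3.1]{BL}. Interpolating between $A_2(\Om)=1$ and \eqref{est1b}, we obtain
\[
A_p(\Om)\le CN^{\theta/d},\qquad\frac\theta d=\frac{p-2}{p(d-2)} .
\]
The case $d'<p<2$ follows by duality, since $|p-2|/p=|p'-2|/p'$. Existence and uniqueness are contained in Proposition \ref{prop:key}. Theorem \ref{thm1} is proved.

\section{Proof of Theorem \ref{thm3}}

In this section $2<p<p_1$ and the holes are $\eta$-separated. In particular the balls $4B_j$ are disjoint and contained in $D$. We write
\[
R_j:=r_j/\eta,\qquad\Theta:=\eta^{-d(\frac12-\frac1p)} .
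\]
For $\psi\in C_c^\infty(D)$ put
\[
\psi_j:=\fint_{B_j}\psi,\qquad[\psi]:=\Big(\sum_jr_j^{d-p}|\psi_j|^p\Big)^{1/p},\qquad
\psi^\flat:=\psi+\sum_j\zeta_j(\psi_j-\psi).
\]
The function $\psi^\flat\in C_c^\infty(D)$ equals $\psi_j$ on $\overline{B_j}$. By the Poincar\'e inequality in the balls $2B_j$,
\begin{equation}\label{flat}
\|\nabla\psi^\flat\|_p^p+\sum_jr_j^{-p}\int_{2B_j}|\psi-\psi_j|^p\le C\|\nabla\psi\|_p^p .
\end{equation}
Recall that compactly supported Lipschitz functions may be used in the definition of the capacity.

\subsection{The upper bound}

We use Maz'ya's truncation. For $k\in\Z$ let $J_k:=\{j:2^k\le|\psi_j|<2^{k+1}\}$. The function $\min\{1,(2^{1-k}|\psi^\flat|-1)_+\}$ equals $1$ on $\overline{B_j}$ for $j\in J_k$. Hence
\[
\sum_{j\in J_k}r_j^{d-p}\le\Gamma_p\,2^{(1-k)p}\int_{\{2^{k-1}<|\psi^\flat|<2^k\}}|\nabla\psi^\flat|^p .
\]
Multiplying by $2^{(k+1)p}$ and summing gives $[\psi]^p\le4^p\Gamma_p\|\nabla\psi^\flat\|_p^p$. Also $\Gamma_p\ge c$, because $\capa_p(\overline{B_j},D)\le\|\nabla\zeta_j\|_p^p\le Cr_j^{d-p}$. With \eqref{flat} we conclude that
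\[
\sum_jr_j^{-p}\int_{2B_j}|\psi|^p\le C\,\Gamma_p\|\nabla\psi\|_p^p .
\]
By density this holds on $W_0^{1,p}(D)$, and in particular for the function $W$ in \eqref{key}. Since the balls $2B_j$ are disjoint, \eqref{key} gives $A_p(\Om)^p\le C\Gamma_p$.

\subsection{Weakly interacting holes}

Assume \eqref{weak}. Let $J$ attain the maximum in \eqref{Gamma}. Let $\psi$ be Lipschitz and compactly supported in $D$, with $0\le\psi\le1$ and $\psi=1$ on $\bigcup_{j\in J}\overline{B_j}$. Let $u$ solve \eqref{P} with $f=-\nabla\psi$. Then $H:=\psi-u$ is harmonic in $\Om$, equals $1$ on $T_i$ for $i\in J$, and satisfies $\|\nabla H\|_p\le2A_p(\Om)\|\nabla\psi\|_p$.

The function
\[
S(x):=\sum_{j=1}^N\min\Big\{1,\Big(\frac{r_j}{|x-x_j|}\Big)^{d-2}\Big\}
\]
is superharmonic, and $S\ge\psi$ outside $\Om$. So $H\le S$ by the maximum principle. If $x\in3B_i\setminus2B_i$ and $j\ne i$, then $|x-x_j|\ge\frac14|x_i-x_j|$. Thus \eqref{weak} gives
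\[
H\le2^{2-d}+\tfrac14\le\tfrac34\qquad\text{on }3B_i\setminus2B_i .
\]
For $i\in J$ we also have $H=1$ on $T_i$, so the Poincar\'e inequality in $3B_i$ yields $\int_{3B_i}|\nabla H|^p\ge cr_i^{d-p}$. Sum over $i\in J$ and take the infimum over $\psi$. The result is $A_p(\Om)^p\ge c\Gamma_p$, which proves the last assertion of Theorem \ref{thm3}.

\subsection{A corrected test function}

Without \eqref{weak}, we measure the interaction of the holes by their capacity density. For $I\subset\{1,\dots,N\}$ let
\[
V_I:=\sum_{j\in I}r_j^{d-2}R_j^{-d}\,1_{B_j^*},\qquad V:=V_{\{1,\dots,N\}} .
\]
Thus $V=\eta^dr_j^{-2}=\eta^{d-2}R_j^{-2}$ on $B_j^*$. For a ball $B$ of radius $R$ and a bounded function $Z\ge0$ put
\[
m(Z,B):=R^2\fint_BZ .
\]
Call $B$ \emph{interior} if $8B\subset D$, and let $M(Z)$ be the supremum of $m(Z,B)$ over all interior balls.

\begin{lemma}\label{lem:FP}
For $1<s<2$ and $\phi\in C_c^\infty(D)$,
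\[
\|Z^{1/2}\phi\|_s\le C\,M(Z)^{1/2}\|\nabla\phi\|_s .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:FP}]
We use the Fefferman--Phong inequality in the form proved by Chiarenza and Frasca \cite{CF}: if $1<s<d$, $1<\tau\le d/s$ and $\omega\ge0$, then
\begin{equation}\label{CF}
\int\omega|\phi|^s\le C\sup_{x,R}\Big[R^s\Big(\fint_{B(x,R)}\omega^\tau\Big)^{1/\tau}\Big]\int|\nabla\phi|^s,\qquad\phi\in C_c^\infty(\R^d).
\end{equation}
Let $\delta$ be the distance to $\partial D$. Take Whitney balls $Q_k=B(y_k,\delta(y_k)/100)$ of bounded overlap such that the $\frac12Q_k$ cover $D$. Let $\beta_k$ be a cut-off function in $Q_k$ equal to $1$ on $\frac12Q_k$.

A ball that meets $Q_k$ and is no larger than $Q_k$ is interior. For a larger ball $B$ we have $m(Z1_{Q_k},B)\le m(Z,Q_k)$. Hence $m(Z1_{Q_k},B)\le M(Z)$ for every ball $B$ in $\R^d$. Apply \eqref{CF} to $\beta_k\phi$ with $\omega=Z^{s/2}1_{Q_k}$ and $\tau=2/s$, and sum over $k$:
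\[
\int Z^{s/2}|\phi|^s\le CM(Z)^{s/2}\int_D\big(|\nabla\phi|^s+\delta^{-s}|\phi|^s\big).
\]
Hardy's inequality in the Lipschitz domain $D$ finishes the proof.
\end{proof}

\begin{proposition}\label{prop:test}
Let $\psi\in C_c^\infty(D)$ and $I:=\{j:\psi_j\ne0\}$. Then
\begin{equation}\label{test}
[\psi]\le C\,A_p(\Om)\Big(\|\nabla\psi\|_p+M(V_I)^{1/2}\,\Theta^{-1}[\psi]\Big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop:test}]
Let $\chi\in H^1_{\rm loc}(\R^d)$ be the Newtonian capacitary potential of $T$. It equals $1$ on $T$, is harmonic outside $T$, and satisfies $0\le\chi\le\min\{1,|x|^{2-d}\}$. Hence $|\nabla\chi|\le C|x|^{1-d}$ for $|x|\ge2$, and $\chi$ is not constant in $B(0,2)$.

Put $\chi_j(x):=\chi(O_j^{-1}(x-x_j)/r_j)$, and let $\xi_j$ be a cut-off function in $B_j^*$ equal to $1$ on $\frac12B_j^*\supset2B_j$. The function
\[
u:=\psi^\flat-\sum_j\psi_j\xi_j\chi_j
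\]
has compact support in $D$ and vanishes on the holes. Since $\Om$ is now a Lipschitz set, $u\in H_0^1(\Om)$. By scaling,
\begin{equation}\label{test1}
\|\nabla(u-\psi^\flat)\|_p^p\ge\sum_j|\psi_j|^p\int_{2B_j}|\nabla\chi_j|^p\ge c[\psi]^p .
\end{equation}
In $\Om$ we have $-\Delta u=-\Delta\psi^\flat+h$, where
\[
h:=\sum_j\psi_j\big(2\nabla\xi_j\cdot\nabla\chi_j+\chi_j\Delta\xi_j\big).
\]
The decay of $\chi$ gives $|h|\le CV_I\Psi$, with $\Psi:=\sum_j|\psi_j|1_{B_j^*}$. Furthermore,
\[
\|V^{1/2}\Psi\|_p^p=\sum_j\eta^{dp/2}r_j^{-p}|\psi_j|^p|B_j^*|=C\,\Theta^{-p}[\psi]^p .
\]
By Lemma \ref{lem:FP} with $s=p'$, every $\phi\in C_c^\infty(D)$ satisfies
\[
\Big|\int h\phi\Big|\le C\|V^{1/2}\Psi\|_p\|V_I^{1/2}\phi\|_{p'}\le CM(V_I)^{1/2}\Theta^{-1}[\psi]\,\|\nabla\phi\|_{p'} .
\]
So $h=\dive F$ in $D$ with $\|F\|_p\le CM(V_I)^{1/2}\Theta^{-1}[\psi]$, and
\[
\|\nabla u\|_p\le A_p(\Om)\big(\|\nabla\psi^\flat\|_p+\|F\|_p\big).
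\]
Combining this with \eqref{test1}, \eqref{flat} and $A_p(\Om)\ge1$ gives \eqref{test}.
\end{proof}

\subsection{End of the proof}

It remains to prove the lower bound in \eqref{est3}. There are two cases.

\medskip
\noindent\emph{Case 1: $M(V)\le2$.} Let $J$ attain the maximum in \eqref{Gamma}. Choose $\psi\in C_c^\infty(D)$ with $\psi\ge1$ on $\bigcup_{j\in J}\overline{B_j}$ and with $\|\nabla\psi\|_p^p$ at most twice the capacity of this set. Then $[\psi]^p\ge\frac12\Gamma_p\|\nabla\psi\|_p^p$. Dividing \eqref{test} by $[\psi]$ gives
\[
1\le CA_p(\Om)\big(\Gamma_p^{-1/p}+\Theta^{-1}\big),
\]
which is the required bound.

\medskip
\noindent\emph{Case 2: $M(V)>2$.} We show that $A_p(\Om)\ge c\Theta$ by testing at the smallest scale at which the holes interact. Let $t_0$ be the infimum of the radii of the interior balls $B$ with $m(V,B)>2$. It is positive because $V$ is bounded. Choose such a ball $Q$ of radius $t<2t_0$. Let $\psi$ be a cut-off function in $4Q$ equal to $1$ on $3Q$, and let $I:=\{j:\psi_j\neq0\}$. By \eqref{test}, it suffices to prove
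\begin{equation}\label{claims}
[\psi]\ge c\,\Theta\,\|\nabla\psi\|_p\qquad\text{and}\qquad M(V_I)\le C .
\end{equation}

For the first inequality, let $J$ be the set of $j$ such that $R_j\le t$ and $B_j^*$ meets $Q$. For $j\in J$ we have $B_j^*\subset3Q$, so $\psi_j=1$. On the balls $B_j^*$ with $R_j>t$ we have $V\le t^{-2}$. Hence $m(V_J,Q)>1$. This inequality and the disjointness of the $B_j^*$ give, respectively,
\[
\sum_{j\in J}r_j^{d-2}\ge t^{d-2},\qquad\sum_{j\in J}r_j^d\le(3\eta t)^d .
\]
Since $d-2=\frac2p(d-p)+(1-\frac2p)d$, H\"older's inequality yields
\[
t^{d-2}\le\Big(\sum_{j\in J}r_j^{d-p}\Big)^{2/p}(3\eta t)^{d(1-2/p)} .
\]
Therefore $[\psi]^p\ge c\,\Theta^pt^{d-p}\ge c\,\Theta^p\|\nabla\psi\|_p^p$.

For the second inequality, note that $B_j$ meets $4Q$ whenever $j\in I$. Split $I$ into $I':=\{j\in I:R_j\le t\}$ and $I'':=I\setminus I'$. Then $V_{I'}\le V1_{6Q}$. A ball $B$ of radius at most $t/8$ that meets $6Q$ satisfies $8B\subset8Q\subset D$, and its radius is less than $t_0$. So $m(V,B)\le2$. Covering $6Q$ by a bounded number of such balls of radius $t/8$, we get $\int_{6Q}V\le Ct^{d-2}$. This bounds $m(V1_{6Q},B)$ for balls of radius larger than $t/8$. Thus $M(V_{I'})\le C$.

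If $j\in I''$ and $y\in B_j\cap4Q$, then $B(y,t/2)\subset B_j^*\cap5Q$. By disjointness, $I''$ has at most $10^d$ elements. For each $j$ and each ball $B$ of radius $R$,
\[
m(V_{\{j\}},B)\le(R/R_j)^2\min\{1,(R_j/R)^d\}\le1 .
\]
Hence $M(V_{I''})\le10^d$. This proves \eqref{claims}, and with it Theorem \ref{thm3}.

\begin{proof}[Proof of Corollary \ref{cor}]
Since $\eta_k\to0$, \eqref{est3} shows that $A_p(\Om_k)$ is bounded if and only if the corresponding numbers $\Gamma_p$ are bounded. If $p<d$, then $\capa_p(\overline{B_j},D)\simeq r_j^{d-p}$, so this is the stated condition. If $p\ge d$, then
\[
\Gamma_p\ge\frac{r_j^{d-p}}{\capa_p(\overline{B_j},B_j^*)}=\frac1{\capa_p\big(\overline{B(0,1)},B(0,1/\eta_k)\big)}\longrightarrow\infty .\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm2}}

Put $\rho:=\e N^{1/(d-2)}$, so that $\e\le\rho\le1$ and $N=(\rho/\e)^{d-2}$.

\subsection{Upper bounds}

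For $p<d$ the bound is Theorem \ref{thm1}. For $p>d$, \eqref{key2} and \eqref{sup} with $E=D$ give
\[
A_p(\Om)^p\le CN+C\sum_jr_j^{d-p}\le CN\e^{d-p}.
\]

Let $p=d$, and let $f$ be supported in $\Om$ with $\|f\|_d=1$. The set $E:=\{|f|>1/\rho\}$ has measure at most $\rho^d$. We treat $f1_{E^c}$ and $f1_E$ separately.

Let $\mu(s):=|\{|f|>s\}|$. Then $\mu\le|D|$ and $\int_0^\infty s^{d-1}\mu(s)\,ds\le1$. By H\"older's inequality,
\[
\|f1_{E^c}\|_{L^{d,1}}\le|D|^{1/d}+\int_1^{1/\rho}\mu(s)^{1/d}\,ds\le|D|^{1/d}+\Big(\log\frac1\rho\Big)^{1-\frac1d}.
\]
So \eqref{est1b} gives
\begin{equation}\label{low}
\|P_\Om(f1_{E^c})\|_d\le CN^{1/d}\Big(1+\log\frac1\rho\Big)^{1-\frac1d}.
\end{equation}

Next fix $q\in(d,p_1)$ and consider the linear operator $g\mapsto P_\Om(g1_E)$. Its norm on $L^2$ is at most $1$. By \eqref{key2} and \eqref{sup},
\[
\|P_\Om(g1_E)\|_q^q\le CN\big(1+(\rho/\e)^{q-d}\big)\|g\|_q^q\le C(\rho/\e)^{q-2}\|g\|_q^q .
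\]
By the Riesz--Thorin theorem its norm on $L^d$ is at most $C(\rho/\e)^{1-2/d}=CN^{1/d}$. Taking $g=f$ and adding \eqref{low}, we obtain the upper bound for $p=d$.

\subsection{Lower bounds}

We gather the holes in a cluster of diameter comparable to $\rho$. After a translation, $B(0,R_0)\subset D$ for some $0<R_0\le1$. For an integer $k\ge1$, take $n:=k^d$ holes with $r_j=\e$, centered at the points of
\[
\ell\,\{1,\dots,k\}^d,\qquad\ell:=L\e k^{2/(d-2)} .
\]
The sum in \eqref{weak} is at most $C(d)(\e/\ell)^{d-2}k^2=C(d)L^{2-d}$. Fix $L=L(d)\ge8$ so that \eqref{weak} holds. The balls $4B_j$ are disjoint and lie in $B(0,\sigma)$, where
\[
\sigma:=2\sqrt d\,k\ell=2\sqrt d\,L\,\e\,n^{1/(d-2)} .
\]
We have $\sigma\le R_0/2$ exactly when $n\le c_0\e^{2-d}$, with $c_0:=(R_0/(4\sqrt dL))^{d-2}<1$.

If $c_0\e^{2-d}<1$, then $N$ and $1/\e$ are bounded, and the lower bounds follow from $A_p\ge1$. Otherwise choose the largest $k$ with $k^d\le\min\{N,c_0\e^{2-d}\}$. Since $N\le\e^{2-d}$, we have $n\simeq N$ and $\sigma\simeq\rho$. The holes are $\frac14$-separated, so the last assertion of Theorem \ref{thm3} gives
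\[
\mathcal A_p(N,\e)^p\ge\frac{c\,N\e^{d-p}}{\capa_p\big(\overline{B(0,\sigma)},B(0,R_0)\big)} .
\]
The capacity is at most $C\sigma^{d-p}$ if $p<d$, at most $C(\log(R_0/\sigma))^{1-d}$ if $p=d$, and at most $C$ if $p>d$. Finally,
\[
N(\e/\rho)^{d-p}=N^{\frac{p-2}{d-2}},\qquad\log\frac{R_0}\sigma\simeq1+\log\frac1{N\e^{d-2}} .
\]
This gives the three lower bounds in \eqref{est2} and proves Theorem \ref{thm2}.

\section{Conclusions and perspectives}

For $d'<p<d$ the $W^{1,p}$ constant is bounded in terms of the number of holes alone, and we have found the optimal bound. For the remaining exponents we have found its worst growth when $N\e^{d-2}\le1$. For holes that are small compared with their distances, Corollary \ref{cor} decides in every case whether the estimate is uniform.

Three questions are not settled here. First, if $d\ge4$ and the boundaries are only Lipschitz, $p_1$ may be at most $d$. Theorem \ref{thm3} still applies. For arbitrary configurations, \eqref{key} and the Sobolev inequality give $A_p(\Om)\le CN^{1/p}$ when $2<p<\min\{d,p_1\}$, but we do not know whether the smaller power in \eqref{est1} remains valid. Second, Theorem \ref{thm3} does not give the exact order of $A_p(\Om)$ when $\Gamma_p^{1/p}$ is much larger than $\eta^{-d(1/2-1/p)}$ and \eqref{weak} fails. Third, the upper bounds rely on the maximum principle, so their analogues for the Stokes system would need a different proof.

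\end{document}
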